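# A HOMFLY polynomial for quiver mutation classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the HOMFLY polynomial of a positive braid closure, or of a positroid link, depends only on the mutation class of its quiver. This was known for the top coefficient in $a$ and, for positive braids, for the Alexander specialization. The proof uses the non-degenerate curve configurations of Casals and Gao. We attach a link to such a configuration, show that mutation does not change it, and obtain a skein triple from every leaf of every quiver in the mutation class.

## 1. Introduction

We prove that quiver mutation preserves the HOMFLY polynomial of positive braids and of reduced plabic graphs. Until now, only one-variable parts of this polynomial were known to be mutation invariant. The obstacle is that most quivers in a mutation class are not planar, so they come with no link diagram to compute from. We replace the diagram by a configuration of curves on a surface, which can be followed through any sequence of mutations. We then show that the link and its skein triples can be read from the curves alone.

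**Scientific context.** A positive braid word $\beta$ has a closure $\widehat\beta$ and a quiver $Q(\beta)$. The vertices of $Q(\beta)$ are the pairs of consecutive occurrences of one Artin generator. Two vertices are joined by an arrow if they share a letter, or if they belong to adjacent generators and interlace. See [CG, §3.2] for the orientations. More generally, a plabic graph $G$ has a link $L(G)$ and a quiver $Q(G)$, whose vertices are the interior faces [FPST, GL]. When $G$ is reduced, $L(G)$ is called a positroid link.

These quivers define the cluster structures on double Bott–Samelson cells and on positroid varieties. A cluster structure only remembers the mutation class of its quiver, and one would like to know how much of the link survives in that class.

Let $P(L)$ be the HOMFLY polynomial, normalized by
$$aP(L_+)-a^{-1}P(L_-)=zP(L_0),\qquad P(\text{unknot})=1 .$$

**The Question.** Does the mutation class of the quiver determine $P$? The following is known.

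- For arbitrary plabic graphs it does not. Casals [Cas] found two plabic graphs with mutation equivalent quivers and different HOMFLY polynomials, thereby disproving [FPST, Conjecture 6.17].
- Galashin and Lam [GL] introduced leaf recurrent plabic graphs, which include plabic fences and reduced plabic graphs. For these, they identified the top coefficient of $P$ in $a$ with a point count of the cluster variety. This one coefficient is therefore mutation invariant.
- Schwartz [Sch] computed the whole polynomial from the quiver when the quiver is a forest.
- Casals [Cas] proved that the mutation class of $Q(\beta)$ determines the torsion part of the Alexander module of $\widehat\beta$, and with it the specialization $a=1$.

One cannot expect to recover the link itself in general. Reordering the branches of a planar tree at a vertex changes its link by Conway mutation and leaves the quiver unchanged. The HOMFLY polynomial is insensitive to this operation. To our knowledge, the question has remained open for both of the main families, positive braids and positroids.

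**The Main Result.** The theorem is a statement about quivers. Put
$$\delta=\frac{a-a^{-1}}{z},\qquad h=a^{-1}z+a^{-2}\delta ,$$
so that $h$ is the polynomial of the positive Hopf link. A *leaf* of a quiver is a vertex incident to exactly one arrow.

We define a *leaf resolution* $\mathcal R$ of a quiver $Q$, and its *value* $P_{\mathcal R}$, recursively. The empty quiver has one resolution, of value $1$. Otherwise $\mathcal R$ consists of a sequence of mutations from $Q$ to a quiver $Q'$, together with one of the following.

1. An isolated vertex $v$ of $Q'$ and a leaf resolution $\mathcal R_1$ of $Q'-v$. In this case $P_{\mathcal R}=h\,P_{\mathcal R_1}$.
2. A leaf $v$ of $Q'$, with neighbor $u$, and leaf resolutions $\mathcal R_1$ of $Q'-v$ and $\mathcal R_2$ of $Q'-u-v$. In this case
$$P_{\mathcal R}=a^{-1}z\,P_{\mathcal R_1}+a^{-2}P_{\mathcal R_2}.$$

The quivers that admit a leaf resolution are the leaf recurrent quivers of [GL]. For forests, and without mutations, this recursion is the one in [Sch].

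We say that $Q$ is *of braid type* if it is a full subquiver of a quiver mutation equivalent to some $Q(\beta)$. This class is closed under mutation and under deleting vertices.

**Theorem 1.1.** *All leaf resolutions of a quiver of braid type have the same value.*

Two resolutions may use leaves in quivers that are arbitrarily far apart in the mutation class, so no local comparison between them is available. We compare both with a single link.

The idea that makes this possible is due to Casals and Gao [CG]. They attach a quiver with potential to a configuration of curves and prove that it is rigid for plabic fences. They deduce that the curves can be carried through any sequence of mutations, with Steinitz's algorithm removing the bigons, and that no 2-cycle ever remains. They use this to construct Lagrangian fillings. Here we use it to run an arbitrary leaf resolution inside one fixed surface. The absence of 2-cycles guarantees that a leaf of the quiver is a curve with exactly one intersection point.

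**The polynomial is mutation invariant.** Theorem 1.1 answers the question for both families.

**Corollary 1.2.** *Let $(L,Q)$ and $(L',Q')$ be two pairs, each of one of the following forms:*

- *$(\widehat\beta,Q(\beta))$, where $\beta$ is a positive braid word that uses every Artin generator;*
- *$(L(G),Q(G))$, where $G$ is a connected reduced plabic graph.*

*If $Q$ and $Q'$ are mutation equivalent, then $P(L)=P(L')$.*

In particular, the Jones polynomial and the Morton–Franks–Williams bound are mutation invariants in these families. The *bottom* coefficient of $P$ gives a further consequence. Let $\Delta^2_m$ denote the full twist on $m$ strands.

**Corollary 1.3.** *Let $\beta$ and $\beta'$ be positive braid words on $m$ and $m'$ strands, each using every generator. If $Q(\beta\Delta_m^2)$ and $Q(\beta'\Delta_{m'}^2)$ are mutation equivalent, then $m=m'$, and $Q(\beta)$ and $Q(\beta')$ have the same point count polynomial in the sense of [GL].*

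**Notation.** Quivers have no loops and no 2-cycles. Surfaces are compact and oriented, and every component has non-empty boundary. We write $\tau_\gamma$ for the right-handed Dehn twist along $\gamma$. Homology has integer coefficients.

**Structure of the paper.**

(i) Section 2 associates a link to a curve configuration and proves that mutation does not change it.

(ii) Section 3 obtains a skein triple from a leaf.

(iii) Section 4 proves Theorem 1.1 and the corollaries, and ends with a version for other configurations.

## 2. The link of a curve configuration

### 2.1. Non-degenerate configurations

A *configuration* in a surface $\Sigma$ is a finite set $\mathcal C=\{\gamma_i\}$ of oriented simple closed curves in the interior of $\Sigma$. We require that the curves meet transversely in double points and that their classes in $H_1(\Sigma)$ are linearly independent. The quiver $Q(\mathcal C)$ has a vertex for each curve and $\max(\gamma_i\cdot\gamma_j,0)$ arrows from $i$ to $j$.

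A configuration is *taut* if no two of its curves bound a bigon. In that case the curves are pairwise in minimal position, and two lifts to the universal cover meet at most once [FM, §1.2]. A configuration is *coherent* if, for each pair of curves, all their intersection points have the same sign. A coherent configuration is taut, and its intersection points correspond to the arrows of $Q(\mathcal C)$.

Let $\mathcal C$ be coherent and let $\gamma_k\in\mathcal C$. Each other curve is of one of three kinds. It is *left-going* if it crosses $\gamma_k$ from right to left, *right-going* if it crosses from left to right, and *neutral* if it misses $\gamma_k$. The *exchange* $\mu_k\mathcal C$ is obtained in three steps: reverse $\gamma_k$, apply $\tau_{\gamma_k}$ to the left-going curves, and isotope the result to a taut position.

A left-going curve $\gamma_j$ acquires the class $[\gamma_j]+|\gamma_j\cdot\gamma_k|\,[\gamma_k]$. Hence the classes remain independent and $Q(\mu_k\mathcal C)=\mu_kQ(\mathcal C)$.

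**Definition 2.1.** A configuration is *non-degenerate* if it is coherent and remains coherent after every sequence of exchanges.

Exchanges commute with deleting other curves. Thus every subset of a non-degenerate configuration is non-degenerate.

We take the following result from [CG]. The curve potential in the statement is a signed count of the oriented polygons bounded by the curves. Rigidity and non-degeneracy of potentials are meant in the sense of [DWZ], where the first is shown to imply the second.

**Theorem 2.2** ([CG, §§2.3, 3.3, 4.6]).

(i) *Let $\mathcal C$ be a taut configuration that forms a basis of $H_1(\Sigma)$. If its curve potential is non-degenerate, then $\mathcal C$ is non-degenerate.*

(ii) *For every positive braid word $\beta$, the conjugate surface of the plabic fence of $\beta$ carries such a configuration, with quiver $Q(\beta)$ and rigid curve potential.*

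In [CG], part (i) is phrased as the absence of 2-cycles after each exchange and bigon removal, in the quiver that has one arrow per intersection point. This is coherence. The other sign convention for an exchange applies $\tau_{\gamma_k}^{-1}$ to the right-going curves. It differs from ours by a diffeomorphism of $\Sigma$.

It follows that every quiver of braid type is the quiver of a non-degenerate configuration.

### 2.2. The pair $(Z,L)$

Let $\Sigma$ be connected and let $U\Sigma$ be its circle bundle of tangent directions. Collapse each fiber over $\partial\Sigma$ to a point. This gives a closed 3-manifold $Z_0(\Sigma)$, which contains $\partial\Sigma$ as an oriented link. Any trivialization of $U\Sigma$ presents $Z_0(\Sigma)$ as the open book with page $\Sigma$ and identity monodromy.

Each curve $\gamma_i$ of a configuration lifts, by its tangent direction, to a knot $\Lambda_i\subset U\Sigma$. These knots are disjoint because the curves are transverse. Choose disjoint thin annuli $A_i\supset\Lambda_i$ that project diffeomorphically to neighborhoods of the $\gamma_i$.

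**Definition 2.3.** Cut $Z_0(\Sigma)$ along every $A_i$. Reglue so that a point crossing $A_i$ in the clockwise direction of the fiber is moved by $\tau_{\gamma_i}$. Denote the resulting manifold by $Z(\Sigma,\mathcal C)$, and the image of $\partial\Sigma$ in it by $L(\Sigma,\mathcal C)$.

For a disk with no curves, the pair is the unknot in $S^3$. For an annulus with its core, it is the open book of a Hopf link. We orient all the bundles $U\Sigma$ by the one convention that makes this Hopf link positive.

The regluing is an integral Dehn surgery on each $\Lambda_i$. It depends only on the isotopy class of the link $\bigcup\Lambda_i$, framed by the fiber direction. Consequently, the pair $(Z,L)$ is unchanged by

- a triple point move, and
- a tangency at which the two curves point in opposite directions,

since the lifts stay disjoint during these moves. A tangency with equal directions would change a crossing of $\bigcup\Lambda_i$, and we must avoid it.

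### 2.3. Behavior under exchanges

The next statement is a three-dimensional counterpart of the invariance under Lagrangian disk surgery in [STW]. We give a direct proof.

**Proposition 2.4.** *Let $\mathcal C$ be a coherent configuration in a connected surface $\Sigma$, and let $\gamma_k\in\mathcal C$. The taut position of $\mu_k\mathcal C$ can be chosen so that there is an orientation-preserving diffeomorphism*
$$\big(Z(\Sigma,\mathcal C),L(\Sigma,\mathcal C)\big)\cong\big(Z(\Sigma,\mu_k\mathcal C),L(\Sigma,\mu_k\mathcal C)\big).$$

*Proof.* Write $\gamma=\gamma_k$ and $\tau=\tau_\gamma$. Choose an annular neighborhood $N$ of $\gamma$ that the other curves cross in disjoint arcs perpendicular to $\gamma$. Take $\tau$ to be a shear supported in $N$, on one side of $\gamma$. Let $\mathcal C^*$ be obtained by reversing $\gamma$ and applying $\tau$ to the left-going curves, with no further isotopy.

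*Step 1: passing from $\mathcal C$ to $\mathcal C^*$.* Identify $UN$ with $N\times\mathbb R/2\pi\mathbb Z$, using the angle $\theta$ from the direction of $\gamma$. The left-going arcs lift to $\theta=\pi/2$ and the right-going arcs lift to $\theta=-\pi/2$. We may therefore take $A_k=N\times\{0\}$, with gluing $(p,0^+)\sim(\tau p,0^-)$.

Consider the map that equals $(p,\theta)\mapsto(\tau p,\theta)$ for $0<\theta<\pi$ and is the identity elsewhere. It is a diffeomorphism onto the manifold that is not cut at $\theta=0$, and is instead reglued at $\theta=\pi$ by $(p,\pi^+)\sim(\tau p,\pi^-)$. This is the regluing attached to the reversed curve $-\gamma$.

The map preserves the fiber direction and fixes the lifts of the right-going arcs. It sends the lift of a left-going arc $c$ to $\tau(c)\times\{\pi/2\}$. The arcs $\tau(c)$ are pairwise disjoint and their tangent angles lie in $(0,\pi)$. We can thus slide them along the fibers to their tangent lifts without meeting any other lift. So $\mathcal C$ and $\mathcal C^*$ define the same pair.

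*Step 2: the bigons of $\mathcal C^*$.* We claim the following.

$(*)$ *If lifts of two curves of $\mathcal C^*$ to the universal cover of $\Sigma$ meet at two points, then they pass through these points in opposite orders.*

Count $\gamma$ as neutral. Unless one curve is left-going and the other is right-going, the two curves are the image of a taut pair under a single diffeomorphism, either $\tau$ or the identity. Their lifts then meet at most once.

So let $\alpha$ be left-going and $\alpha'$ right-going. Take a closed 1-form supported in $N$ that measures transverse displacement from right to left, and let $H$ be a primitive of it on the universal cover. Along lifts of $\tau\alpha$, the function $H$ is non-decreasing. Along lifts of $\alpha'$, it is non-increasing. In both cases it is strictly monotone over the interior of $N$.

Suppose that two such lifts both pass through a point $p$ and later through a point $q$. Then $H(p)=H(q)$, so both arcs from $p$ to $q$ avoid the preimage of the interior of $N$. Outside $N$, the curve $\tau\alpha$ coincides with $\alpha$. Hence a lift of $\alpha$ meets a lift of $\alpha'$ twice, which contradicts the tautness of $\mathcal C$. This proves $(*)$.

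*Step 3: removing the bigons.* If $\mathcal C^*$ is not taut, choose a bigon that contains no other bigon. By Steinitz's lemma [CG, §2.2.4], triple point moves clear all the curves from its interior. We then remove it through a tangency. By $(*)$, the two curves point in opposite directions at that tangency, so the pair $(Z,L)$ is unchanged.

These moves create no intersection points. They also preserve the order in which two given lifts meet their remaining common points. Hence $(*)$ persists, and we can repeat the procedure until the configuration is taut. $\square$

## 3. A skein triple for every leaf

### 3.1. Filled subsurfaces

The *components* of a coherent configuration are the subsets given by the connected components of its quiver.

Let $\mathcal C$ be coherent and connected. Its *filled subsurface* $\Sigma(\mathcal C)$ is a regular neighborhood of the union of the curves, together with all complementary components that are disks. Up to isotopy, it is the smallest $\pi_1$-injective subsurface containing the curves. Different components of a configuration have disjoint filled subsurfaces. We write
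$$Z(\mathcal C)=Z(\Sigma(\mathcal C),\mathcal C),\qquad L(\mathcal C)=L(\Sigma(\mathcal C),\mathcal C).$$
We call $\mathcal C$ *complete* if it is a basis of $H_1(\Sigma(\mathcal C))$.

**Lemma 3.1.** *Let $\mathcal C$ be connected and non-degenerate. Then $\mu_k\mathcal C$ is complete if and only if $\mathcal C$ is. With the choices of Proposition 2.4, the two configurations have the same pair $(Z,L)$.*

*Proof.* The twist along $\gamma_k$ is supported in any subsurface that contains $\gamma_k$. So a subsurface contains $\mathcal C$ up to isotopy if and only if it contains $\mu_k\mathcal C$ up to isotopy. The filled subsurfaces therefore agree. An exchange preserves the span of the homology classes, which gives the first claim. The second is Proposition 2.4, applied in $\Sigma(\mathcal C)$. $\square$

**Lemma 3.2.** *Let $\mathcal C$ be a coherent configuration that forms a basis of $H_1(\Sigma)$, with $\Sigma$ connected. Suppose that its components $\mathcal C_1,\dots,\mathcal C_c$ are complete. Then $(Z(\Sigma,\mathcal C),L(\Sigma,\mathcal C))$ is a connected sum of the pairs $(Z(\mathcal C_j),L(\mathcal C_j))$.*

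*Proof.* If $c=0$, then $\Sigma$ is a disk and the pair is the unknot in $S^3$. Otherwise, let $Y=\bigsqcup_j\Sigma(\mathcal C_j)$. By hypothesis, $H_1(Y)\to H_1(\Sigma)$ is an isomorphism. The long exact sequence gives
$$H_2(\Sigma,Y)=0,\qquad H_1(\Sigma,Y)\cong\mathbb Z^{c-1}.$$

The first equality says that every component of $\Sigma\setminus Y$ meets $\partial\Sigma$. Up to collars, $\Sigma$ is then obtained from $Y$ by attaching bands. The second says that there are $c-1$ bands. Since $\Sigma$ is connected, it is a boundary connected sum of the $\Sigma(\mathcal C_j)$.

The fibers over the cocore of a band form a separating 2-sphere. This sphere meets $L$ twice and misses all the $\Lambda_i$. These spheres give the connected sum decomposition. $\square$

**Lemma 3.3.** *Let $\mathcal C$ be coherent and connected, and let $v$ be a leaf of $Q(\mathcal C)$ with neighbor $u$. Suppose that $\mathcal C-v$ is complete, and put $\Sigma_0=\Sigma(\mathcal C-v)$. Then:*

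(i) *$\alpha=\gamma_v\cap\Sigma_0$ is a single proper arc, which crosses $\gamma_u$ once and meets no other curve of $\mathcal C-v$;*

(ii) *$\Sigma(\mathcal C)$ is the union of $\Sigma_0$ and one band, whose core closes $\alpha$ up to $\gamma_v$;*

(iii) *$\mathcal C$ is complete.*

*Proof.* Let $n=|\mathcal C|$, so that $b_1(\Sigma_0)=n-1$. By coherence, $\gamma_v$ meets the other curves in exactly one point, which lies on $\gamma_u$. It therefore meets a regular neighborhood of $\mathcal C-v$ in one short arc.

The rest of $\gamma_v$ is connected, so it lies in a single complementary component. That component is not a disk. Otherwise $\Sigma_0$ would contain $n$ homologically independent curves. This proves (i).

The union of $\Sigma_0$ with a neighborhood of $\gamma_v$ is $\Sigma_0$ plus one band, and $\mathcal C$ is a basis of its first homology. We obtain $\Sigma(\mathcal C)$ from this union by filling in some number $r$ of disks, so $b_1(\Sigma(\mathcal C))=n-r$. Independence of the $n$ curves forces $r=0$. This proves (ii) and (iii). $\square$

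### 3.2. The skein relation

Let $\mathcal C_0$ be a configuration in a connected surface $\Sigma_0$. Let $\alpha$ be a proper arc that crosses one curve $\gamma_u$ once, transversely, and meets no other curve. We form two new configurations.

- $\Sigma_+$ is $\Sigma_0$ with a band attached at the ends of $\alpha$. The configuration $\mathcal C_+$ is $\mathcal C_0$ together with the curve $\gamma_v$ formed by $\alpha$ and the core of the band, with either orientation.
- $\Sigma_-$ is $\Sigma_0$ cut along $\alpha$, and $\mathcal C_-=\mathcal C_0-u$. The surface $\Sigma_-$ is connected, because $\gamma_u$ crosses $\alpha$ once.

**Proposition 3.4.** *The three manifolds $Z(\Sigma_\bullet,\mathcal C_\bullet)$, for $\bullet\in\{+,0,-\}$, are diffeomorphic. Under suitable identifications, the links $L_\bullet=L(\Sigma_\bullet,\mathcal C_\bullet)$ form a skein triple.*

*Proof.* Orient $\alpha$ as $\gamma_v$, and let $\widetilde\alpha$ be its tangent lift. This is an arc with endpoints on $L_0$. It misses every $\Lambda_i$ of $\mathcal C_0$, since $\alpha$ is transverse to $\gamma_u$.

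Trivialize the circle bundle near $\gamma_v$ by the direction of $\gamma_v$. A small neighborhood $B$ of $\widetilde\alpha$ in $Z(\Sigma_0,\mathcal C_0)$ is then a ball, identical to the neighborhood of a proper arc in a page of an open book.

Passing to $(\Sigma_+,\mathcal C_+)$ has two effects. The band adds a 1-handle with feet at the ends of $\widetilde\alpha$. We then perform surgery on $\Lambda_v$, which follows $\widetilde\alpha$ and runs once over the handle. Both operations take place in $B$, and together they are the local model of a positive stabilization of an open book [Et].

The ambient manifold is therefore unchanged, and $L_+$ is obtained from $L_0$ by plumbing a positive Hopf band along $\widetilde\alpha$. Equivalently, $L_+$ is the band surgery of $L_0$ along a band that follows $\widetilde\alpha$ and has one full twist relative to the page. The two crossings of this twist are positive.

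Choose one of these crossings. Its oriented smoothing cuts the band and gives back $L_0$. Changing it untwists the band. The result is the band surgery $L'$ of $L_0$ along a neighborhood of $\widetilde\alpha$ in the page. It remains to identify $L'$ with $L_-$.

Let $S\subset Z_0(\Sigma_0)$ be the 2-sphere formed by the fibers over $\alpha$. It meets $\partial\Sigma_0$ in its two poles, and $\widetilde\alpha$ is a meridian joining the poles. The link $L'$ is thus disjoint from $S$. Cutting along $S$ and capping off with two balls turns $(Z_0(\Sigma_0),L')$ into $(Z_0(\Sigma_-),\partial\Sigma_-)$.

The knot $\Lambda_u$ meets $S$ transversely in one point, and the other $\Lambda_i$ miss $S$. So the integral surgery on $\Lambda_u$ cancels the 1-handle with belt sphere $S$. This cancellation does not affect $L'$ or the other framed knots, since they do not run over the handle. Hence
$$\big(Z(\Sigma_0,\mathcal C_0),L'\big)\cong\big(Z(\Sigma_-,\mathcal C_-),L_-\big).\qquad\square$$

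## 4. A HOMFLY polynomial for quiver mutation classes

### 4.1. Proof of Theorem 1.1

We prove a more precise statement.

**Proposition 4.1.** *Let $\mathcal C$ be a non-degenerate configuration, with components $\mathcal C_1,\dots,\mathcal C_c$, and let $\mathcal R$ be a leaf resolution of $Q(\mathcal C)$. Then every $\mathcal C_j$ is complete, every $Z(\mathcal C_j)$ is a 3-sphere, and*
$$P_{\mathcal R}=\prod_{j=1}^cP\big(L(\mathcal C_j)\big). \tag{4.1}$$

*Proof.* We use induction on the number of curves. The empty case is trivial.

The resolution $\mathcal R$ begins with a sequence of mutations. Since $\mathcal C$ is non-degenerate, we can perform the corresponding exchanges, and the result is again non-degenerate. Mutations preserve the connected components of a quiver. By Lemma 3.1, the exchanges affect none of the three conclusions. We may therefore assume that the vertex $v$ chosen by $\mathcal R$ is an isolated vertex or a leaf of $Q(\mathcal C)$ itself. Say $v$ belongs to $\mathcal C_1$.

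*Isolated vertex.* Here $\mathcal C_1=\{\gamma_v\}$. It is complete, its filled subsurface is an annulus, and its link is the positive Hopf link, with polynomial $h$. The induction hypothesis for $\mathcal C-v$ and $\mathcal R_1$ gives the remaining claims.

*Leaf.* Let $u$ be the neighbor of $v$, and put $\Pi=\prod_{j\ge2}P(L(\mathcal C_j))$. The configurations $\mathcal C-v$ and $\mathcal C-u-v$ are non-degenerate, so the induction hypothesis applies to them, with the resolutions $\mathcal R_1$ and $\mathcal R_2$.

The components of $\mathcal C-v$ are $\mathcal C_1-v$ and $\mathcal C_2,\dots,\mathcal C_c$. By induction they are complete, their manifolds are 3-spheres, and
$$P_{\mathcal R_1}=P\big(L(\mathcal C_1-v)\big)\,\Pi .$$

By Lemma 3.3, the configuration $\mathcal C_1$ is complete, and we are in the setting of Proposition 3.4 with
$$(\Sigma_0,\mathcal C_0)=(\Sigma(\mathcal C_1-v),\ \mathcal C_1-v),\qquad (\Sigma_+,\mathcal C_+)=(\Sigma(\mathcal C_1),\ \mathcal C_1).$$
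Hence $Z(\mathcal C_1)\cong S^3$, and
$$P\big(L(\mathcal C_1)\big)=a^{-1}z\,P\big(L(\mathcal C_1-v)\big)+a^{-2}P(L_-). \tag{4.2}$$

The group $H_1(\Sigma_-)$ is the subgroup of $H_1(\Sigma_0)$ consisting of the classes that have zero intersection with $\alpha$. It therefore has $\mathcal C_1-u-v$ as a basis. The components of $\mathcal C_1-u-v$ are complete, by the induction hypothesis for $\mathcal C-u-v$. By Lemma 3.2, the link $L_-$ is a connected sum of their links. Since $P$ is multiplicative under connected sum, the same induction hypothesis gives
$$P_{\mathcal R_2}=P(L_-)\,\Pi .$$
Multiplying (4.2) by $\Pi$ yields (4.1). $\square$

Now let $Q$ be of braid type. By Theorem 2.2, there is a non-degenerate configuration $\mathcal C$ with $Q(\mathcal C)=Q$. The right-hand side of (4.1) depends only on $\mathcal C$. So all leaf resolutions of $Q$ have the same value, which proves Theorem 1.1. $\square$

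For a leaf recurrent quiver $Q$ of braid type, we write $P(Q)$ for this common value. A resolution may begin with any mutations, so $P(Q)$ depends only on the mutation class of $Q$.

### 4.2. Proof of the corollaries

The following lemma is the skein computation of [GL] in the case of braids. We include its short proof.

**Lemma 4.2.** *If the positive word $\beta$ uses every generator of the braid group on $m$ strands, then $P(\widehat\beta)$ is the value of a leaf resolution of $Q(\beta)$.*

*Proof.* We use induction on the length of $\beta$. If the length is $m-1$, then the closure is the unknot and the quiver is empty.

Suppose that $\beta$ is longer. Braid relations and cyclic rotations preserve the closure and the set of generators used. They change $Q(\beta)$ by mutations [FPST, SW].

We claim that these moves bring $\beta$ to the form $\sigma_i^2x$. If they did not, every word obtained from $\beta$ would be reduced. By the theorem of Geck and Pfeiffer [GP], the permutation of $\beta$ would then have minimal length in its conjugacy class. Such a permutation is a product of distinct simple transpositions, so its length is at most $m-1$. This is a contradiction.

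So assume that $\beta=\sigma_i^2x$, and let $v$ be the vertex formed by the first two letters. It interlaces with no other vertex, and $Q(\beta)-v=Q(\sigma_ix)$. The skein relation reads
$$P(\widehat\beta)=a^{-1}z\,P(\widehat{\sigma_ix})+a^{-2}P(\widehat x).$$

If $\sigma_i$ occurs in $x$, then $v$ is a leaf. Its neighbor $u$ is the next vertex for $\sigma_i$, and $Q(\beta)-u-v=Q(x)$. Both $\sigma_ix$ and $x$ use every generator, so the induction applies to both.

If $\sigma_i$ does not occur in $x$, then $v$ is isolated. In this case $\widehat x$ is a split union of two links, and $\widehat{\sigma_ix}$ is a connected sum of the same two links. Hence $P(\widehat x)=\delta\,P(\widehat{\sigma_ix})$ and $P(\widehat\beta)=h\,P(\widehat{\sigma_ix})$. The induction applies to $\sigma_ix$. $\square$

*Proof of Corollary 1.2.* It suffices to show that, for each pair $(L,Q)$ of the stated forms, $Q$ is of braid type and $P(L)=P(Q)$. For braids this is Lemma 4.2.

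Let $G$ be a connected reduced plabic graph. Galashin and Lam prove that $G$ is leaf recurrent. In their proof of the point count formula, each leaf of the recursion gives a skein triple of plabic links, and a connected graph whose quiver has no arrows gives a connected sum of Hopf links [GL]. Thus $P(L(G))$ is the value of a leaf resolution of $Q(G)$.

By [OPS], the face labels of $G$ extend to a maximal weakly separated collection of $k$-element subsets of $\{1,\dots,n\}$, for suitable $k$ and $n$, and the plabic tiling of $G$ is part of the tiling of this collection. So $Q(G)$ is a full subquiver of the quiver of a reduced plabic graph for the top cell of $\mathrm{Gr}(k,n)$. That quiver is mutation equivalent to the triangulated rectangular grid $Q\big((\sigma_1\cdots\sigma_{k-1})^{n-k}\big)$. Hence $Q(G)$ is of braid type, and $P(L(G))=P(Q(G))$. $\square$

*Proof of Corollary 1.3.* By Corollary 1.2, the closures of $\beta\Delta_m^2$ and $\beta'\Delta_{m'}^2$ have the same polynomial. For a positive braid on $m$ strands that contains a full twist, the breadth of $P$ in $a$ is $2(m-1)$ [FW]. Hence $m=m'$.

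By Kálmán's theorem [Ká], the bottom coefficient in $a$ of the polynomial of $\beta\Delta_m^2$ is $(-1)^{m-1}$ times the top coefficient of $P(\widehat\beta)$. So $\widehat\beta$ and $\widehat{\beta'}$ have the same top coefficient. By [GL], this coefficient determines the point count polynomial of the quiver. $\square$

### 4.3. A related statement

Braids entered the proof of Theorem 1.1 only through Theorem 2.2(ii). Combining Theorem 2.2(i) with Proposition 4.1 gives the following version.

**Theorem 4.3.** *Let $\mathcal C$ be a taut configuration that forms a basis of $H_1(\Sigma)$ and has a non-degenerate curve potential. Let $Q$ be a full subquiver of a quiver mutation equivalent to $Q(\mathcal C)$. Then all leaf resolutions of $Q$ have the same value.* $\square$

For example, plumb annuli according to a forest. Their cores form a basis of the homology and bound no polygons. The curve potential is then the zero potential on an acyclic quiver, which is rigid [DWZ]. So Schwartz's polynomial of a forest can be computed from any leaf resolution of any quiver in its mutation class.

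We do not know whether every leaf recurrent quiver is the quiver of a non-degenerate configuration. Theorems 1.1 and 4.3 make no claim about leaf recurrent quivers outside the classes stated.
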